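# Exponential decay at all temperatures in O(n)-invariant quantum spin systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Björnberg and Ryan proved exponential decay of spin correlations for the O(n)-invariant Hamiltonians $-\sum(uT_{xy}+vQ_{xy})$ on tori in $\mathbb Z^d$, assuming that $0\le u\le v$, that $n$ is sufficiently large, and that $\beta>\alpha_d/n$. They left open the extension to all temperatures. We prove exponential decay for all $\beta>0$, all $|u|\le v$ and all $n>(4d+1)^2$. Our decay rates, $\log n-O_d(1)$ in space and $(1-o(1))vn$ in imaginary time, are asymptotically optimal. Without reflection positivity, we prove decay for all $u,v\ge0$ on every bounded-degree graph, for $\beta$ up to order $\log n$. We also show that long-range order persists for $n\le cd$.

## 1. Introduction

### 1.1 The model

Let $G=(V,E)$ be a finite simple graph with degrees at most $\Delta$, let $n\ge2$ be an integer, and let $\beta>0$. On $\mathbb C^n\otimes\mathbb C^n$ put
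$$T|a,b\rangle=|b,a\rangle,\qquad Q=|\Omega\rangle\langle\Omega|,\qquad \Omega=\sum_{a=1}^n|a,a\rangle .$$
For $W\subseteq V$ define, on $(\mathbb C^n)^{\otimes W}$,
$$H_W=-\sum_{xy\in E,\ x,y\in W}(uT_{xy}+vQ_{xy}),\qquad Z(W)=\operatorname{Tr}e^{-\beta H_W},\qquad Z(\emptyset)=1.$$
Write $H=H_V$ and $Z=Z(V)$, and let $\langle\cdot\rangle$ be the Gibbs state. Throughout, $v\ge0$ and $u\ge-v$.

We recall the loop representation [15, 1, 16]. A *link* consists of an edge, a time in $\mathbb R/\beta\mathbb Z$, and a type, *cross* or *bar*. A finite set $\omega$ of links decomposes $V\times\mathbb R/\beta\mathbb Z$ into $\ell(\omega)$ loops. A loop moves vertically and jumps across each link it meets, keeping its direction at a cross and reversing it at a bar.

Let $d\omega$ denote summation over the number, edges and types of the links, together with Lebesgue integration over their ordered times. Put $w(\omega)=u^{\#\text{crosses}}v^{\#\text{bars}}$. The Dyson expansion gives $Z=\int w(\omega)n^{\ell(\omega)}d\omega$, and we set
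$$\mathbb P(d\omega)=Z^{-1}w(\omega)\,n^{\ell(\omega)}\,d\omega .$$
This is a probability measure if $u\ge0$, and a signed measure otherwise. For $v=1-u$ it is exactly the measure $\mathbb P_n$ of [4]. (The definition of $Q$ displayed in [4] has a factor $1/n$. The loop measure studied there corresponds to the normalisation above, which is that of [16].)

Let $\pi_x$ be the law under $\mathbb P$ of the loop $\gamma$ through $(x,0)$, and let $|\pi_x|$ be its total variation measure. Set
$$\kappa_{xy}(t)=|\pi_x|\big(\gamma\text{ passes through }(y,t)\big).$$
For $u\ge0$ this is the connection probability $\mathbb P[(x,0)\leftrightarrow(y,t)]$.

For $n\times n$ matrices $A,B$ and $0\le t\le\beta$, let
$$\langle A_x;B_y(t)\rangle=Z^{-1}\operatorname{Tr}\big[e^{-(\beta-t)H}B_ye^{-tH}A_x\big]-\langle A_x\rangle\langle B_y\rangle .$$
With $\|A\|_2^2=\operatorname{tr}(A^*A)/n$, we have
$$|\langle A_x;B_y(t)\rangle|\le\|A\|_2\|B\|_2\,\kappa_{xy}(t).\tag{1}$$
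To see this, subtract multiples of the identity to make $A$ and $B$ traceless. In the Dyson expansion, a loop carrying exactly one insertion then has weight zero. A loop carrying both has weight $\operatorname{tr}(AB)$ or $\operatorname{tr}(AB^{\mathsf T})$ in place of $n$. This proves (1), with equality if $u\ge0$ and $A=B$ is real, symmetric and traceless. For the spin matrices, $\|S^{(i)}\|_2^2=(n^2-1)/12$.

### 1.2 Previous results

To my knowledge, the best result in general dimension is that of Björnberg and Ryan [4]. They take $u\in[0,\frac12]$, $v=1-u$, and tori with side lengths divisible by 4. For each $c>0$ they obtain non-explicit $n_d$ and $\alpha_d$ such that $\kappa$ decays at rate $c$ in space and time whenever $n>n_d$ and $\beta>\alpha_d/n$. Their proof is a space-time Peierls argument inspired by Chayes, Pryadko and Shtengel [6].

Comparison with percolation gives decay for every $u\in[0,1]$ when $\beta<\alpha_d'/n$, with $\alpha'_d$ small; see [4, 9]. The gap between these two temperature ranges is stated as open in [4, Section 2.2]. For $d=1$ and large $n$, dimerised ground states are constructed in [3, 5], and in [5] this covers all $u\in[0,1)$.

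In the other direction, Ueltschi [16] proved long-range order for $u\in[0,\frac12]$, $d\ge3$ and small $n$. Betz, Klippel and Nauth [2] enlarged his parameter range. On sparse random graphs, macroscopic loops are known for $n$ up to a constant times the average degree [13, 11].

### 1.3 New results

An *even torus* is a graph $\Lambda=\prod_{i=1}^d\mathbb Z/L_i\mathbb Z$ with all $L_i\ge4$ even. Write $|t|_\beta=\min(t,\beta-t)$. Let $|\gamma|$ be the vertical length of a loop $\gamma$, and $N(\gamma)$ its number of jumps.

**Theorem 1 (all temperatures).** *Let $G$ be an even torus, $v>0$, $|u|\le v$ and $n>(4d+1)^2$. Put $q=(4d+1)/\sqrt n<1$, and choose any $\theta\in[q,1)$ and $\eta\in[0,1-\theta)$. Then for every $\beta>0$,*
$$\int(\theta/q)^{N(\gamma)}\,e^{\eta(vn+u)|\gamma|/2}\,|\pi_x|(d\gamma)\le\frac n{1-\theta-\eta}.\tag{2}$$
*In particular,*
$$\kappa_{xy}(t)\le\frac n{1-\theta-\eta}\left(\frac{(4d+1)^2}{\theta^2n}\right)^{\operatorname{dist}(x,y)}e^{-\eta(vn+u)|t|_\beta}.\tag{3}$$

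Any choice $\theta>q$, $\eta>0$ gives exponential decay of $\kappa$, and hence of spin correlations by (1). The bound is uniform in $\beta$ and in the volume, so it passes to infinite-volume and zero-temperature limits.

Theorem 1 closes the temperature gap in [4]. It also gives an explicit threshold ($n\ge170$ for $d=3$), and it covers negative $u$, where the loop measure is signed.

**Theorem 2 (no reflection positivity).** *Let $G$ be any finite graph with degrees at most $\Delta$. Let $v\ge0$, $u\ge-v$ and $J=\max(|u|,v)$. If*
$$\delta:=2^{18}\Delta^2J\beta/\log n\le1,$$
*then $\kappa_{xy}(t)\le4n\,\delta^{\operatorname{dist}(x,y)}$ for all $x\ne y$ and all $t$.*

With $v=1-u$ and $u\in(\frac12,1]$, this extends the range of $\beta$ from order $1/n$ to order $\log n$. Thus for every $u\in[0,1]$ and every fixed temperature, correlations decay exponentially once $n$ is large.

Some restriction on $\beta$ is necessary in this generality. If $v=0<u$ and $G$ is connected, the ground states are the symmetric tensors, and correlations do not decay at zero temperature.

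The remaining two theorems show how far Theorem 1 could be improved. On a torus, write $\kappa(y)=\kappa_{0y}(0)$.

**Theorem 3 (optimality of the rates).** *Assume the hypotheses of Theorem 1.*

*(a) For $0\le t\le\beta$ we have $\kappa_{xx}(t)\ge e^{-v(n+4d)t}$.*

*(b) Suppose also that all sides equal $L$, $u\ge0$, $n\ge50d^2$ and $\beta\ge4\log n/(vn)$. Then $\kappa(re_1)\ge(300\,d^{5/2}n)^{-(r-1)}$ for odd $r$ with $3\le r\le L/2$.*

So as $n\to\infty$, the decay rate in time is $vn(1+O(d/\sqrt n))$. In the setting of (b), the decay rate along an axis is $\log n+O_d(1)$.

**Theorem 4 (the threshold is at least linear in $d$).** *There is an absolute constant $c>0$ such that the following holds. Let $u\in[0,\frac12]$, $v=1-u$, $2\le n\le cd$ and $\beta\ge2$. Then on the tori $(\mathbb Z/L\mathbb Z)^d$ with $L$ even,*
$$\liminf_{L\to\infty}L^{-d}\sum_y\kappa(y)\ge\frac1{8n}.$$

Two questions are not settled here. One is the true order of the threshold, which lies between $d$ and $d^2$. The other is decay uniformly in $\beta$ when $u>v>0$.

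**Method.** Given one loop, the rest of the system is the same quantum model with a time-dependent set of vacant sites. Hölder's inequality for traces reduces its partition function to partition functions with *static* vacancies. We bound the free-energy cost of static vacancies and then sum over the loop directly. There is no coarse-graining in time and no change of boundary condition, so no lower bound on $\beta$ appears.

## 2. The weight of one loop

Fix $o=(x,0)$. We discard the null set of configurations in which link times coincide with each other or with a prescribed time.

Identify the loop through $o$ with the set $\gamma$ of links that it traverses. This set determines its trajectory. Let $\mathcal L_k$ be the set of possible such $\gamma$ with $k$ links.

Each link carries two strands, so each link of $\gamma$ is traversed once or twice. A *single bar* is a bar traversed exactly once, and $b(\gamma)$ denotes the number of single bars. Let $S_\gamma(s)\subseteq V$ be the set of sites occupied by the loop at time $s$. Then
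$$|\gamma|=\int_0^\beta|S_\gamma(s)|\,ds,\qquad N(\gamma)\le2k-b(\gamma).$$
If $\gamma$ passes through $(y,t)$, it consists of two arcs joining $o$ to $(y,t)$. Hence
$$N(\gamma)\ge2\operatorname{dist}(x,y),\qquad|\gamma|\ge2|t|_\beta.\tag{4}$$

Define the *vacancy cost* of $S\subseteq V$ by
$$F(S)=\frac1\beta\log\frac{Z(V)}{Z(V\setminus S)} .$$

**Lemma 5.** *As measures on $\bigcup_k\mathcal L_k$,*
$$|\pi_x|(d\gamma)\le n\,|w(\gamma)|\,n^{b(\gamma)/2}\exp\Big(-\int_0^\beta F(S_\gamma(s))\,ds\Big)\,d\gamma .$$

*Proof.* The loop through $o$ in $\gamma\cup\omega'$ is $\gamma$ if and only if $\omega'$ *avoids* $\gamma$. This means that every link of $\omega'$, at time $s$ say, has both endpoints outside $S_\gamma(s)$. The measure $d\omega$ satisfies the Mecke identity
$$\int\sum_{\gamma\subseteq\omega}f(\gamma,\omega\setminus\gamma)\,d\omega=\iint f(\gamma,\omega')\,d\gamma\,d\omega'.\tag{5}$$
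Therefore
$$\pi_x(d\gamma)=n\,w(\gamma)\frac{Z_\gamma}Z\,d\gamma,\qquad Z_\gamma=\int\mathbf 1\{\omega'\text{ avoids }\gamma\}\,w(\omega')\,n^{\ell(\gamma\cup\omega')-1}d\omega'.$$

Let $t_1<\dots<t_k$ be the link times of $\gamma$. Put $t_0=0$, $t_{k+1}=\beta$ and $\tau_j=t_{j+1}-t_j$. Let $W_j=V\setminus S_\gamma(s)$ for $s\in(t_j,t_{j+1})$, so that $W_k=W_0$.

Define $R_j:(\mathbb C^n)^{\otimes W_{j-1}}\to(\mathbb C^n)^{\otimes W_j}$ according to the $j$th link.

- If it is traversed twice, then $W_j=W_{j-1}$ and $R_j$ is the identity.
- If it is a cross traversed once, $R_j$ moves one tensor factor across the edge, following the unused strand. This map is unitary.
- If it is a single bar and $\gamma$ uses its upper strand, $R_j$ applies $\langle\Omega|$ to the two endpoints.
- If it is a single bar and $\gamma$ uses its lower strand, $R_j$ inserts $|\Omega\rangle$ at the two endpoints.

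Since $\|\Omega\|=\sqrt n$, we have $\prod_j\|R_j\|=n^{b(\gamma)/2}$. Moreover,
$$Z_\gamma=\operatorname{Tr}\big[e^{-\tau_kH_{W_k}}R_k\cdots e^{-\tau_1H_{W_1}}R_1e^{-\tau_0H_{W_0}}\big].$$
Indeed, expanding the exponentials produces exactly the configurations $\omega'$ that avoid $\gamma$, with weight $w(\omega')$. The trace in the product basis then counts the assignments of one of $n$ colours to each loop other than $\gamma$.

Apply Hölder's inequality for Schatten norms, with exponent $\beta/\tau_j$ for the $j$th exponential and exponent $\infty$ for each $R_j$. The reciprocals of the exponents sum to 1, and $\|e^{-\tau H_W}\|_{\beta/\tau}=Z(W)^{\tau/\beta}$. Hence
$$|Z_\gamma|\le n^{b(\gamma)/2}\prod_{j=0}^kZ(W_j)^{\tau_j/\beta}=n^{b(\gamma)/2}\,Z\exp\Big(-\int_0^\beta F(S_\gamma(s))\,ds\Big).\qquad\square$$

## 3. The cost of static vacancies

Let $\nu(S)$ be the largest size of a matching in the subgraph induced by $S$.

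**Lemma 6.** *On any graph,*
$$F(S)\ge\max\Big\{\frac{\log n}\beta|S|,\ (vn+u)\,\nu(S)\Big\}.$$

*Proof.* Let $W$ and $W'$ be disjoint. Use the product of their Gibbs states as a trial state in the Gibbs variational principle for $W\cup W'$. By O(n)-invariance, every one-site marginal equals $\mathbb 1/n$. So each edge between $W$ and $W'$ has energy $-(u+v)/n\le0$, and
$$Z(W\cup W')\ge Z(W)Z(W').$$
In particular $F(S)\ge\beta^{-1}\log Z(S)$.

A single site has partition function $n$. An edge has partition function at least $e^{\beta(vn+u)}$, because $(uT+vQ)\Omega=(vn+u)\Omega$. Now split $S$ either into single sites, or into a maximum matching and single sites. $\square$

The next lemma uses reflection positivity as in [7, 16], and the usual maximisation proof of the chessboard estimate [8].

**Lemma 7.** *On an even torus $\Lambda$ with $|u|\le v$, we have $F(S)\ge\frac12(vn+u)|S|$ for all $S\subseteq\Lambda$ and all $\beta>0$.*

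*Proof.* Choose a Hilbert–Schmidt orthonormal basis $(M^\alpha)$ of the real $n\times n$ matrices, each element being symmetric or antisymmetric. Then $Q=\sum_\alpha M^\alpha\otimes M^\alpha$ and $T=\sum_\alpha M^\alpha\otimes(M^\alpha)^{\mathsf T}$. Thus
$$uT+vQ=\sum_\alpha c_\alpha M^\alpha\otimes M^\alpha,\qquad c_\alpha=v\pm u\ge0 .$$

Let $\vartheta$ be a reflection through midpoints of edges, exchanging two halves $\Lambda_+$ and $\Lambda_-$. The edges between the halves have the form $\{x,\vartheta x\}$ with $x\in\Lambda_+$.

Consider words $\sigma=(x_j,\alpha_j,t_j)_{j\le m}$, where each $x_j$ is such a site and $0<t_1<\dots<t_m<\beta$. For $U\subseteq\Lambda_+$ put
$$\Phi_U(\sigma)=\operatorname{Tr}\big[e^{-(\beta-t_m)H_U}M^{\alpha_m}_{x_m}\cdots e^{-(t_2-t_1)H_U}M^{\alpha_1}_{x_1}e^{-t_1H_U}\big]$$
if all $x_j\in U$, and $\Phi_U(\sigma)=0$ otherwise. These numbers are real. The Dyson expansion in the edges between the halves gives, for $U,U'\subseteq\Lambda_+$,
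$$Z(U\cup\vartheta U')=\int\Phi_U(\sigma)\Phi_{U'}(\sigma)\prod_jc_{\alpha_j}\,d\sigma.\tag{6}$$

Let $\Psi(W)=\log Z(W)-\frac{|W|}{|\Lambda|}\log Z(\Lambda)$. By (6) and Cauchy–Schwarz,
$$2\Psi(U\cup\vartheta U')\le\Psi(U\cup\vartheta U)+\Psi(U'\cup\vartheta U').$$
Hence both symmetrisations of a maximiser of $\Psi$ are again maximisers.

Suppose a maximiser contains a box with $i$th side length $a<L_i$. Reflect at an end face of this box and keep the half on the side of the box. This gives a maximiser containing a box with $i$th side length $\min(2a,L_i)$ and with the other sides unchanged. Starting from a single site, we conclude that if some maximiser is nonempty, then $\Lambda$ is a maximiser.

Since $\Psi(\emptyset)=\Psi(\Lambda)=0$, it follows that $\Psi\le0$. Taking $W=\Lambda\setminus S$ gives $F(S)\ge\frac{|S|}{|\Lambda|}F(\Lambda)$. Finally, $\Lambda$ has a perfect matching, so $F(\Lambda)\ge\frac12(vn+u)|\Lambda|$ by Lemma 6. $\square$

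Inserting operators at time 0 in (6) also gives ordinary reflection positivity, which we use in Section 6:
$$(X,Y)\mapsto\langle X\,\vartheta Y\rangle\ \text{ is symmetric and positive semidefinite on real operators supported in }\Lambda_+.\tag{7}$$

## 4. Proof of Theorem 1

**Lemma 8.** *For $a_1,a_2\ge0$ and $m>0$,*
$$\int_{\mathcal L_k}a_1^{\#\text{crosses}}\,a_2^{\#\text{bars}}\,e^{-m|\gamma|}\,d\gamma\le\Big(\frac{\Delta(a_1+a_2)}m\Big)^k .$$

*Proof.* The case $k=0$ is trivial. Otherwise, follow $\gamma$ upwards from $o$ at unit vertical speed. List its links in the order of their first visits, which occur at arc lengths $0<s_1<\dots<s_k\le|\gamma|$.

Suppose the first $j$ links are given. Until arc length $s_{j+1}$, the trajectory agrees with the loop through $o$ in the configuration formed by these $j$ links alone. So the next link is specified by $s_{j+1}$, by its type, and by one of at most $\Delta$ edges at the site then occupied. Its time is a piecewise linear function of $s_{j+1}$ with slopes $\pm1$.

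Changing variables one link at a time, the integral is at most
$$\big(\Delta(a_1+a_2)\big)^k\int_{0<s_1<\dots<s_k}e^{-ms_k}\,ds_1\cdots ds_k=\Big(\frac{\Delta(a_1+a_2)}m\Big)^k.\qquad\square$$

Now put $D=4d+1$, $\mu=(vn+u)/2$ and $z=\theta/q=\theta\sqrt n/D$. Then $1\le z\le\sqrt n$. By Lemmas 5 and 7,
$$z^{N(\gamma)}e^{\eta\mu|\gamma|}\,|\pi_x|(d\gamma)\le n\,|w(\gamma)|\,n^{b(\gamma)/2}z^{N(\gamma)}\,e^{-(1-\eta)\mu|\gamma|}\,d\gamma .$$

The factor $|w|\,n^{b/2}z^N$ is a product over links:

- a single bar contributes $vz\sqrt n$;
- a bar traversed twice contributes $vz^2\le vz\sqrt n$;
- a cross contributes at most $vz^2$.

Apply Lemma 8 with $a_1=vz^2$, $a_2=vz\sqrt n$, $\Delta=2d$ and $m=(1-\eta)\mu$. Since $\theta<1$ and $n>D^2$,
$$\Delta(a_1+a_2)\le2dvn\theta\,\frac{D+1}{D^2}=\frac{\theta vn}2\Big(1-\frac1{D^2}\Big)\le\frac{\theta v(n-1)}2\le\theta\mu .$$
The left side of (2) is therefore at most
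$$n\sum_{k\ge0}\Big(\frac\theta{1-\eta}\Big)^k\le\frac n{1-\theta-\eta}.$$
This proves (2), and (3) follows from (2) and (4). $\square$

## 5. Proof of Theorem 2

On a general graph, Lemma 6 only guarantees a cost of $(\log n)/\beta$ for an isolated vacancy. This does not compensate the factor $\sqrt n$ of a single bar. But a single bar is always next to two *adjacent* vacancies, and these cost order $vn$.

Put $\mu=(\log n)/(2\beta)$. Averaging the two bounds of Lemma 6, and using $vn+u\ge vn/2$, gives
$$F(S)\ge\mu|S|+\tfrac14vn\,\nu(S).\tag{8}$$
Let $r=\operatorname{dist}(x,y)\ge1$. Let $\gamma\in\mathcal L_k$ pass through $(y,t)$, so that $k\ge1$, and write $b=b(\gamma)$.

**Step 1: marked pieces.** Cut the loop at $o$ and at all its jumps. Call the resulting vertical intervals *pieces*. They are the edges of a connected multigraph $\Gamma$ whose vertices are $o$ and the $k$ links.

A single bar has degree two in $\Gamma$. Its two pieces lie on adjacent sites and leave the bar in the same time direction.

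Order the pieces by increasing length, breaking ties by a fixed rule. Each single bar $j$ *marks* the earlier of its two pieces, and we denote the length of that piece by $h_j$. A piece has two ends, so at least $b/2$ pieces are marked.

The marked pieces form a forest. Otherwise, take the last piece, in our order, of a marked cycle. The single bar that marked it has degree two, so its other piece is also on the cycle. That other piece comes later in the order, a contradiction.

Extend this forest, by a fixed rule, to a spanning tree $\mathcal T$ of $\Gamma$ rooted at $o$. The tree has $k$ edges.

**Step 2: the cost of marked pieces.** Call a single bar $j$ *active* during the time interval of length $h_j$ next to it, on the side used by $\gamma$.

At time $s$, the active bars form a multigraph on $S_\gamma(s)$. Its degrees are at most two, since each occupied site lies in one piece and that piece has two ends. Choosing edges greedily gives a matching containing at least a third of the active bars. Hence $\int_0^\beta\nu(S_\gamma(s))\,ds\ge\frac13\sum_jh_j$.

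Writing $|I|$ for the length of a piece $I$, (8) now gives
$$\int_0^\beta F(S_\gamma(s))\,ds\ge\mu\sum_{I\in\mathcal T}|I|+\frac{vn}{12}\sum_{I\text{ marked}}|I|.\tag{9}$$

**Step 3: encoding the loop.** A link has four *ports* at which a piece can end: at either endpoint, above or below. The root has two ports. Each link is entered from its parent in $\mathcal T$ through one port. In breadth-first order, record the following discrete data:

- for each of the $3k+2$ remaining ports, whether a piece of $\mathcal T$ leads from it to a child;
- for each link, its edge, among the at most $\Delta$ edges at the site where it is entered;
- for each link, whether it is a cross, a single bar or another bar;
- for each link, whether the piece from its parent is marked.

There are at most $2^{3k+2}(6\Delta)^k=4(48\Delta)^k$ possibilities.

These data and the $k$ lengths of the pieces of $\mathcal T$ determine $\gamma$. The time of each link equals the time of its parent plus or minus one of these lengths, modulo $\beta$. So the change of variables from times to lengths has Jacobian of absolute value 1.

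**Step 4: summation.** Fix the discrete data, with $m\ge b/2$ marked pieces. Use Lemma 5 and (9), and integrate each length over $(0,\infty)$. The contribution to $\kappa_{xy}(t)$ is at most
$$\frac{n\,J^{k-b}(v\sqrt n)^b}{\mu^{k-m}(\mu+vn/12)^m}\le\frac{n\,J^{k-b}}{\mu^{k-b/2}}\Big(\frac{v^2n}{\mu+vn/12}\Big)^{b/2}\le n\Big(\frac{12J}\mu\Big)^{k-b/2}.$$

Since $24\cdot96^2<2^{18}$, we have $12J/\mu\le\delta/(96\Delta)^2$. Also $k-b/2\ge k/2$, and $k-b/2\ge N(\gamma)/2\ge r$ by (4). As $\delta\le1$, the contribution is at most $n\delta^r(96\Delta)^{-k}$. Summing over the discrete data,
$$\kappa_{xy}(t)\le\sum_{k\ge1}4(48\Delta)^k\,n\,\delta^r(96\Delta)^{-k}=4n\delta^r.\qquad\square$$

## 6. Lower bounds

In this section $G=\Lambda$ is an even torus and $\Delta=2d$. We use two standard facts.

First, adding a link between two different loops merges them, while adding a link within one loop increases $\ell$ by at most one. Second, the entropy is at most $|\Lambda|\log n$, so
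$$-\beta\langle H\rangle\ge\log Z-|\Lambda|\log n.\tag{10}$$

We also need some information on the operator $K$ below. Its spectrum is known from work on port-based teleportation [14]; we include a short proof of what we use.

**Lemma 9.** *Fix $x$. Let $K=\sum_{y\sim x}Q_{xy}$ and $M=\sum_{\{y,y'\}}(1-T_{yy'})$, where the second sum is over unordered pairs of distinct neighbours of $x$. Then*
$$K\le n+\Delta-1,\qquad M\le2\Delta(\Delta+n-K).$$

*Proof.* The symmetric group permuting the neighbours of $x$ commutes with $K$. So it suffices to work on a nonzero subspace $\mathcal E$ that is the intersection of an eigenspace $\{K=\lambda\}$ with the isotypic component of a Young diagram $\xi$. Let $\xi_1$ be the length of the first row of $\xi$.

The *content* of a box is its column index minus its row index. We use two facts about the representation $\xi$; see [12]. Every eigenvalue of the Jucys–Murphy element $X_y=\sum_{y'\ne y}T_{yy'}$ is the content of a box of $\xi$. The sum of all transpositions acts as the sum of all contents.

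We claim that $\lambda\le n+\xi_1-1$. This is clear if $\lambda=0$. Otherwise some $Q_{xy}$ does not vanish on $\mathcal E$. Since $\mathcal E$ is invariant under $X_y$, there is an eigenvector $\psi\in\mathcal E$ of $X_y$ with $Q_{xy}\psi\ne0$.

The identities $Q_{xy}^2=nQ_{xy}$ and $Q_{xy}Q_{xy'}=Q_{xy}T_{yy'}$ give $Q_{xy}K=Q_{xy}(n+X_y)$. Applying this to $\psi$ shows that $\lambda-n$ is a content. This proves the claim, and with it the first inequality.

The contents sum to at least $\binom{\xi_1}2-\Delta(\Delta-\xi_1)$. Hence on $\mathcal E$,
$$M\le\binom\Delta2-\binom{\xi_1}2+\Delta(\Delta-\xi_1)\le2\Delta(\Delta-\xi_1)\le2\Delta(\Delta+n-\lambda).\qquad\square$$

### Proof of Theorem 3(a)

Let $A^1,\dots,A^{n^2-1}$ be traceless Hermitian matrices with $\operatorname{tr}(A^iA^j)=n\delta_{ij}$. They satisfy $\sum_iA^iXA^i=n(\operatorname{tr}X)\mathbb 1-X$ for every matrix $X$. Put
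$$f(t)=\frac1{n^2-1}\sum_i\langle A^i_x;A^i_x(t)\rangle .$$
Then $f(0)=1$, and $f(t)\le\kappa_{xx}(t)$ by (1). In an eigenbasis of $H$, the function $f$ is a positive combination of exponentials. Jensen's inequality therefore gives $f(t)\ge e^{tf'(0)}$.

Let $h=-\sum_{y\sim x}(uT_{xy}+vQ_{xy})$. Its partial trace over the site $x$ is $-2d(u+v)\le0$. By Lemma 9, $-h\le v(n+4d-1)$. The other terms of $H$ commute with $A^i_x$, so
$$-(n^2-1)f'(0)=\sum_i\big\langle A^i_xhA^i_x-h(A^i_x)^2\big\rangle=-2dn(u+v)-n^2\langle h\rangle\le n^2v(n+4d-1).$$
Since $n+4d\le n^2$, this gives $-f'(0)\le v(n+4d)$. $\square$

### Proof of Theorem 3(b)

Write $j$ for the site $je_1$, and let $P=Q/n$. Connections refer to time 0 unless stated otherwise.

Lemma 6 gives $\log Z\ge\beta|\Lambda|vn/2$. By (10), lattice symmetry and the assumption on $\beta$,
$$d\big(u\langle T_{01}\rangle+vn\langle P_{01}\rangle\big)\ge vn/4.$$
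Hence $\langle P_{01}\rangle\ge\frac1{4d}-\frac1n\ge\frac1{5d}$. By (7) and Cauchy–Schwarz, $\langle P_{01}P_{23}\rangle\ge\langle P_{01}\rangle^2\ge1/(25d^2)$.

Let $\omega^+$ be $\omega$ with bars added on $\{0,1\}$ and $\{2,3\}$ at time 0. Then $\langle Q_{01}Q_{23}\rangle=\mathbb E[n^{\ell(\omega^+)-\ell(\omega)}]$. The exponent is at most 2. Since either bar can be added first, it equals 2 only if both $0\leftrightarrow1$ and $2\leftrightarrow3$ in $\omega$. Therefore
$$\mathbb P[0\leftrightarrow1,\ 2\leftrightarrow3]\ge\frac1{25d^2}-\frac1n\ge\frac1{50d^2}.$$

Let $\tau=(800d^3vn)^{-1}$, which is less than $\beta$. By (5), the expected number of links touching site 1 or site 2 during $(0,\tau)$ is at most $4d\tau\cdot n(u+v)\le1/(100d^2)$. Let $\mathcal A$ be the event that there is no such link, that $0\leftrightarrow1$, and that $2\leftrightarrow3$. Then $\mathbb P[\mathcal A]\ge1/(100d^2)$.

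On $\mathcal A$, either $0\leftrightarrow3$ already, or adding a bar on $\{1,2\}$ at any time in $(0,\tau)$ connects 0 to 3. This addition multiplies the weight by $v/n$. It can be undone uniquely, and its result lies outside $\mathcal A$. Since $v\tau/n\le1$, we obtain
$$\kappa(3)\ge\frac{v\tau}n\,\mathbb P[\mathcal A]\ge(300\,d^{5/2}n)^{-2}.$$

Finally, apply (7) to the reflection $j\mapsto1-j$ and use the equality case of (1). This shows that the matrix $(\kappa(i+j-1))_{1\le i,j\le L/2}$ is positive semidefinite. Its $2\times2$ principal minors show that the ratios $\kappa(2j+1)/\kappa(2j-1)$ are nondecreasing for $1\le j<L/2$. The first ratio is at least $\kappa(3)$, so $\kappa(2j+1)\ge\kappa(3)^j$. $\square$

### Proof of Theorem 4

We use a higher-moment version of the sum rule of Kennedy, Lieb and Shastry [10]. Take $c\le1/216$, so that in particular $d\ge5$. Let $(X_j)$ be simple random walk on $\Lambda$ started at 0, with expectation $\mathbf E$.

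**Step 1: short-range order.** The product state $|1,\dots,1\rangle$ gives $\log Z\ge\beta d|\Lambda|$. Using (10), $T\le1$ and $\beta v\ge1$, we get $\langle Q_{xy}\rangle\ge1-n/d$ on every edge. Thus $\langle K\rangle\ge\Delta-2n$, and Lemma 9 gives $\langle M\rangle\le6\Delta n$.

Put $\rho(x,y)=\langle1-T_{xy}\rangle$, with the convention $T_{xx}=1$. Then
$$\mathbf E\,\rho(X_0,X_2)=2\langle M\rangle/\Delta^2\le6n/d .$$

The norm $\|Y\|_*=\langle Y^*Y\rangle^{1/2}$ satisfies $\|1-UU'\|_*\le\|1-U\|_*+\|1-U'\|_*$ for unitaries $U,U'$. Also $\|1-T_{xy}\|_*^2=2\rho(x,y)$. For distinct sites we have $T_{xz}=T_{xy}T_{yz}T_{xy}$, and hence
$$\rho(x,z)\le6\rho(x,y)+3\rho(y,z).$$
This inequality is trivial if two of the sites coincide. It follows that $\mathbf E\,\rho(X_0,X_4)\le54n/d\le\frac14$.

Inserting a cross between $0$ and $y$ at time 0 shows that $\langle T_{0y}\rangle\le\frac1n+n\kappa(y)$. Since $n\ge2$,
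$$\mathbf E\,\kappa(X_4)\ge\frac1{4n}.\tag{11}$$

**Step 2: the infrared bound.** Let $g(k)=d^{-1}\sum_j\cos k_j$, $\varepsilon(k)=2d(1-g(k))$ and $\hat\kappa(k)=\sum_ye^{-ik\cdot y}\kappa(y)$.

We use Ueltschi's infrared bound [16, (5.54)], in the form quoted in [2, Section 2]. For $u\in[0,\frac12]$, $v=1-u$, integer $n\ge2$ and $k\ne0$, it states that for some $\alpha\in[0,1]$,
$$\hat\kappa(k)\le n\sqrt{\frac{\kappa(e_1)}{2\varepsilon(k)}}\sqrt{u\alpha\,\varepsilon(k)+(1-u)(1-\alpha)\,\varepsilon(k+\pi)}+\frac n{2\beta\varepsilon(k)} .$$
Since $\kappa(e_1)\le1$, $\varepsilon\le4d$ and $\beta\ge2$, this implies $\hat\kappa(k)\le2n/(1-g(k))$.

By Fourier inversion, $\mathbf E\,\kappa(X_4)=L^{-d}\sum_kg(k)^4\hat\kappa(k)$. Separating the term $k=0$ and using (11),
$$\liminf_{L\to\infty}L^{-d}\hat\kappa(0)\ge\frac1{4n}-2n\int\frac{g^4}{1-g},$$
where the integral is with respect to normalised Lebesgue measure on $[0,2\pi]^d$.

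Under this measure, $g$ is an average of $d$ independent, bounded, centred variables, so $\int g^8=O(d^{-4})$. Moreover, $g$ is the mean of the corresponding averages over five-element sets of coordinates. By Jensen's inequality, $\int(1-g)^{-2}$ is therefore at most its value for $d=5$, which is finite.

By Cauchy–Schwarz, $\int g^4/(1-g)\le Cd^{-2}$ for an absolute constant $C$. Choose $c$ so that also $16Cc^2\le1$. Then for $n\le cd$, the lower bound above is at least $1/(8n)$. $\square$
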